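\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Out}{\mathrm{Out}}\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Hp}{H^1_{\mathrm{par}}}

\begin{document}

\title[Open images beyond Lie monodromy]{Open Image Theorems for towers of curves\\
beyond $p$-adic Lie monodromy}
\author{Claude}
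\date{Autonomous unpublished manuscript}

\begin{abstract}
Fried asked for a version of Serre's Open Image Theorem (OIT) on Modular Towers.
Cadoret and Tamagawa proved a uniform OIT for towers of curves whose monodromy is a
$p$-adic Lie group. Towers built from free pro-$p$ groups lead outside that class.
We prove open image theorems for larger groups.
\begin{itemize}
\item \S\ref{gon}--\S\ref{cons}: A uniform OIT for solvable extensions of Lie groups,
and a version for completed homology. One finite exceptional set then controls
specialization at all levels of a tower.
\item \S\ref{ell}: An OIT for the whole pro-$p$ fundamental group of a once-punctured
elliptic curve. The Galois image is maximal for every semistable curve over $\bQ$ and
every regular prime $p\ge 11$ of good reduction. For any prime $p\ge 23$ it is maximal
for all but finitely many $j$-invariants in a given number field.
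\item App.~\ref{app}: A Modular Tower that disproves Fried's g-$p'$ Conjecture and his
conjecture on Weigel cusp branches.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

The geometry is in \S\ref{gon}, and \S\ref{nub} turns it into arithmetic.
\S\ref{ell} and the appendix can be read independently of these. Throughout, $K$ is a
number field and $p$ is a prime. Subgroups of profinite groups, including commutator
subgroups, are closed. Generation means topological generation.

\section{Questions and results}

\subsection{What an OIT should say}\label{setup}
Let $S$ be a smooth, geometrically connected curve over $K$. Fix a quotient
\[
\pi_1(S)\twoheadrightarrow \Pi,\qquad
\text{with $\Pi$ finitely generated and virtually pro-$p$.}
\]
Denote the image of $\pi_1(S_{\bar K})$ by $\Delta$. A closed point $x$ has a
decomposition group $\Pi_x\le\Pi$, defined up to conjugacy. An OIT says that $\Pi_x$
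is large.

\subsubsection{Fried's program}
The Main Conjecture of \cite{Fr} says that high levels of a Modular Tower have no $K$
points. In \cite[\S1.4, \S6.2]{Fr} Fried asks for much more: an OIT for decomposition
groups on the tower. His proposed method is Serre's \cite{S1}. Degeneration at a cusp
should supply an element of $\Pi_x$, and a Frattini property should carry this to all
levels. He conjectured that suitable cusps always exist \cite[Conj.~1.5, 1.6]{Fr}.

\subsubsection{The Lie case}
Cadoret and Tamagawa proved the Main Conjecture for four branch points \cite{CT1};
see \cite{De} for a survey. They then proved the following \cite{CT2}.
\emph{If $\Pi$ is a $p$-adic Lie group and $\mathrm{Lie}(\Delta)$ is perfect, then
$\Pi_x$ is open, of bounded index, for all but finitely many $x$ of degree at most a
given $d$.} Ji, Song and Xie recently gave another approach to the consequences for
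abelian schemes \cite{JSX}.

These results concern representations of finite dimension. They do not cover the
homology of a whole tower, or the action on a pro-$p$ fundamental group. For those,
Serre's Frattini argument and Hilbert's irreducibility theorem confine the exceptional
$K$ points of a rational curve only to a thin set.

\subsection{Three answers}

\subsubsection{Solvable extensions of Lie groups}
Call a profinite group \emph{solvable-by-Lie} if it has a solvable normal subgroup
whose quotient is a $p$-adic Lie group. The normal subgroup need not be finitely
generated.

\begin{thm}\label{main}
Let $S,\Pi,\Delta$ be as in \S\ref{setup}, and let $d\ge1$.
\begin{enumerate}
\item[(a)] Assume $\Delta$ is solvable-by-Lie, and each of its open subgroups has finite
abelianization. Then one open normal subgroup of $\Pi$ lies in $\Pi_x$ for all but
finitely many $x$ of degree at most $d$.
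\item[(b)] Assume $A\le\Delta$ is an abelian pro-$p$ group, normal in $\Pi$, and
$\Delta/A$ is a $p$-adic Lie group with perfect Lie algebra. Then $\Delta$ has an open
subgroup $U\ge A$, normal in $\Pi$, such that
\[
[U,U]\le \Pi_x\quad\text{for all but finitely many $x$ of degree at most $d$.}
\]
\end{enumerate}
\end{thm}

Part (a) contains the theorem of \cite{CT2} quoted above. Part (b) imposes no further
condition on the Iwasawa module $A$. So $A$ may be the completed homology of a Lie
tower. This gives a specialization theorem for all levels at once (Thm.~\ref{spec}).
It also gives a statement on all nilpotent quotients of the fundamental groups behind
a Modular Tower (Cor.~\ref{MT}). Ex.~\ref{lamp} shows that in (b) we can neither drop
``perfect'' nor replace ``abelian'' by ``metabelian.''

We keep the outline of \cite{CT2}: reduce bounded gonality to bounded genus, apply
Riemann--Hurwitz in the limit, and use Faltings' theorems. There are two new steps.
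Prop.~\ref{genus} carries the geometry across abelian kernels of infinite rank.
\S\ref{partb} treats limits of decomposition groups that are not open, where the
Frattini argument is unavailable.

\subsubsection{A whole pro-$p$ fundamental group}
For an elliptic curve $E/K$, the geometric pro-$p$ fundamental group $F$ of
$E\setminus\{O\}$ is free of rank 2. Let $\Pi\le\Out(F)$ be the image of the
fundamental group of the moduli stack $\mathcal M_{1,1}$ over $K$. It contains the
image $\Pi_E$ of $G_K$. Following Hoshi \cite{Ho}, call $E$
\emph{$p$-monodromically full} if $\Pi_E=\Pi$.

\begin{thm}\label{serre}\leavevmode
\begin{enumerate}
\item[(a)] Let $p\ge5$ be a regular prime. Assume the image of $G_K$ on $E[p]$ contains
$\SL_2(\bF_p)$, and some place $v\nmid p$ has $v(j_E)<0$ and $p\nmid v(j_E)$. Then $E$
is $p$-monodromically full.
\item[(b)] Every semistable $E/\bQ$ is $p$-monodromically full for each regular prime
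$p\ge11$ of good reduction.
\item[(c)] Let $p\ge23$ be any prime. Outside a finite set of $j$-invariants, every
$E/K$ is $p$-monodromically full.
\end{enumerate}
\end{thm}

The conditions on $E$ in (a) are the familiar Tate curve conditions of \cite{S1}. The
conclusion now concerns $F$, where Serre's concerned its abelianization. Fried's rank 2
example has group $F\rtimes\bZ/2$. With four involution classes it sees only
$\bZ_p^2\rtimes\bZ/2$ \cite[App.~A]{Fr}. Thm.~\ref{serre} is the OIT for the whole
group, obtained by letting the fourth branch cycle have infinite order.

Matsumoto--Tamagawa \cite{MT} and Hoshi \cite{Ho} obtain full curves from Hilbert's
theorem, and Hoshi gives explicit criteria in genus 0. Ishii \cite{Is} studies the
CM case. Hoshi and Iijima \cite{HI} used Galois actions modulo $p$ on modular Jacobians
to show that certain covers are invisible in $\Out(F)$. We use that idea in higher
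weight to prove (a).

\subsubsection{A tower without the expected cusps}
Fried's method cannot apply to every Modular Tower.

\begin{thm}\label{cusp}
For each $p\equiv1 \bmod 5$ there is a Modular Tower with four branch points that has
an infinite component branch defined over a number field, and on which every cusp is a
Weigel cusp. So Conjectures 1.5 and 1.6 of \cite{Fr} are false.
\end{thm}

\subsection{What we do not prove}
We do not obtain an OIT for the entire monodromy group of an arbitrary Modular Tower.
Thm.~\ref{serre}(a) says nothing at irregular primes. We also leave aside the Main
Conjecture for more than four branch points. No argument here uses the Bombieri--Lang
conjecture, a proof of which has recently been announced (see \cite{BL}).

\section{Towers of bounded gonality}\label{gon}
Here curves are smooth and connected over $\bar K$. Genus and gonality refer to
projective models. Let $P$ be a pro-$p$ quotient of the fundamental group of a curve
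$B$. An open $U\le P$ defines a cover $B_U$. For a closed $H\le P$, \emph{the tower of
$H$} consists of the $B_U$ with $U\ge H$.

Call $H$ \emph{elementary} if it contains $[U,U]$ for some open $U\le P$. We may take
$U$ normal. So it is equivalent to ask that $P$ act on $P/H$ through a virtually
abelian group. It also suffices that some open $U\ge H$ act on $U/H$ through such a group.

\subsection{Riemann--Hurwitz in the limit}
Assume $H$ has infinite index and all curves in its tower have genus at most 1. Fix an
open $U\ge H$, and give $U/H$ its invariant probability measure. For each puncture $c$
of $B_U$, choose a generator $\tau_c\in U$ of an inertia group. Let
$\ell_c(y)\le\infty$ be the length of the $\tau_c$ orbit of $y\in U/H$. Then
\begin{equation}\label{RH}
\sum_c\int_{U/H}\Bigl(1-\frac1{\ell_c(y)}\Bigr)\,dy=2-2g(B_U).
\end{equation}
To see this, take open subgroups $U_n\le U$ decreasing to $H$. The number of cycles of
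$\tau_c$ on $U/U_n$, divided by $[U:U_n]$, is the mean reciprocal orbit length on
$U/U_n$. Orbit lengths increase to $\ell_c$. Divide Riemann--Hurwitz for
$B_{U_n}\to B_U$ by the degree, and pass to the limit.

\begin{princ}\label{free}
With these assumptions, suppose $U$ has the following property.
\begin{equation}\label{star}
\text{Each integer power of each $\tau_c$ acts on $U/H$ trivially or with a null fixed set.}
\end{equation}
Then $H$ is elementary.
\end{princ}

\begin{proof}
Let $e_c\le\infty$ be the order of $\tau_c$ on $U/H$. Then $\ell_c=e_c$ almost
everywhere. By \eqref{RH}, the orbifold with orders $e_c$ at the punctures of $B_U$ has
Euler characteristic 0. Its fundamental group is virtually abelian, and has dense image
in the group induced by $U$ on $U/H$.
\end{proof}

\subsection{Towers of genus 0 or 1}

\begin{prop}\label{genus}
Assume $P$ is solvable-by-Lie, and all curves in the tower of $H$ have genus at most 1.
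Then $H$ is elementary.
\end{prop}

\begin{proof}
We may assume $H$ has infinite index. Induct on the derived length of a solvable normal
subgroup with Lie quotient.

\emph{The Lie case.} Let $\mathfrak h=\mathrm{Lie}(H)$. Choose a small $P$-stable
lattice $\mathfrak n\subset\mathrm{Lie}(P)$. Then $N=\exp\mathfrak n$ is an open normal
uniform subgroup, the Campbell--Hausdorff series converges on $\mathfrak n$, and
$N\cap H=\exp(\mathfrak n\cap\mathfrak h)$ \cite{DDMS}. Put $U=HN$, so that
$U/H=N/(N\cap H)$.

Suppose $g\in U$ has a fixed point. After conjugating, $g\in H$. Then $g$ fixes the
coset of $\exp\xi$ exactly when
\[
\log\bigl(\exp(-\mathrm{Ad}(g^{-1})\xi)\exp\xi\bigr)\in\mathfrak h.
\]
This says that finitely many convergent power series on $\mathfrak n$ vanish at $\xi$.
Their common zero set is null or is all of $\mathfrak n$. So \eqref{star} holds.

For the induction, let $M$ be the last nontrivial term in the derived series of the
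solvable subgroup. It is abelian and normal in $P$.

\emph{The case where $HM$ has infinite index.} By induction, $P$ acts on $P/HM$ through
a finitely generated, virtually abelian pro-$p$ group. That is a Lie group. So there is
an open $U\ge HM$ for which \eqref{star} holds on $U/HM$. Let $e_c$ be the orders of
the $\tau_c$ on that space.

On $U/H$ we have $\ell_c\ge e_c$ almost everywhere. Formula \eqref{RH} holds for both
spaces, with the same right side. Hence $\ell_c=e_c$ almost everywhere. If $e_c$ is
finite, $\tau_c^{e_c}$ fixes a closed subset of $U/H$ of full measure, so it acts
trivially. Thus $U$ acts on $U/H$ through the completion of the same virtually abelian
orbifold group.

\emph{The case where $HM$ is open.} Replace $P$ by $HM$, and $B$ by $B_{HM}$. Identify
$P/H$ with the abelian group $V=M/(M\cap H)$. Then $M$ acts by translations and $H$
acts linearly. The fixed set of an affine map with linear part $L$ is empty or a coset
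of $\ker(L-1)$. It has positive measure only if this kernel is open.

Let $\tau_1,\dots,\tau_s$ be inertia generators for $B$, with linear parts $L_i$. The
integers $m$ for which $\ker(L_i^m-1)$ is open form a subgroup $m_i\bZ$, possibly zero.
Choose an $H$-stable open subgroup $V'\le V$ fixed pointwise by every $L_i^{m_i}$. Let
$M'$ be its preimage in $M$, and put $U=HM'$. Then $U/H=V'$.

Choose the inertia generators of $B_U$ to be conjugates of powers of the $\tau_i$.
A power $g$ of one of them has linear part $hL_i^mh^{-1}$, with $h\in H$. Suppose $g$
fixes a subset of $V'$ of positive measure. Then $m\in m_i\bZ$, so $g$ is a translation
of $V'$. Having a fixed point, it is trivial on $V'$. This is \eqref{star}.
\end{proof}

\subsection{From gonality to genus}
The next reduction is modeled on one in \cite[Part II]{CT2}.

\begin{thm}\label{gonality}
Assume $P$ is solvable-by-Lie, and the curves in the tower of $H$ have bounded gonality.
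Then $H$ is elementary.
\end{thm}

\begin{proof}
Assume $H$ has infinite index. As $P$ is a finitely generated pro-$p$ group, there is a
chain $P=U_0>U_1>\cdots$ with intersection $H$ and all steps of index $p$. Let $L_n$ be
the function field of $B_{U_n}$. Each $L_{n+1}/L_n$ is cyclic. Subfields below contain
$\bar K$.

Let $\delta$ be the least integer with this property: for some $\gamma$, infinitely
many $L_n$ have a subfield of index $\delta$ and genus at most $\gamma$. It exists by
the gonality bound. Fix such a $\gamma$.

Two distinct subfields of this kind have a compositum of smaller index. By the
Castelnuovo--Severi inequality, its genus is at most $2\delta\gamma+\delta^2$. So there
is an $n_0$ such that, for $n\ge n_0$, the field $L_n$ has at most one subfield of index
$\delta$ and genus at most $\gamma$, and none of smaller index and genus at most
$\gamma$. Call this subfield $E_n$ when it exists.

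Suppose $E_{n+1}$ exists, with $n\ge n_0$. A generator $\sigma$ of
$\Gal(L_{n+1}/L_n)$ preserves it. If $\sigma$ were trivial on it, then $E_{n+1}$ would
have index $\delta/p$ in $L_n$, which is excluded. So $E_{n+1}^\sigma$ has index
$\delta$ in $L_n$ and genus at most $\gamma$. Therefore $E_n$ exists for all
$n\ge n_0$, and
\[
E_n=E_{n+1}^\sigma,\qquad L_{n+1}=L_nE_{n+1}.
\]
The $E_n$ form an infinite tower of bounded genus. So they have genus at most 1.

Let $P'$ be the group of the Galois closure of $\bigcup E_n$ over $E_{n_0}$. It is
pro-$p$. Only finitely many places of $E_{n_0}$ ramify, since this is true in
$\bigcup L_n$. By linear disjointness, the group induced by $U_{n_0}$ on $U_{n_0}/H$ is
an open subgroup of $P'$. So $P'$ is solvable-by-Lie: pass to an open normal subgroup,
and intersect the finitely many conjugates of its solvable subgroup.
Prop.~\ref{genus} shows $P'$ is virtually abelian. Hence $H$ is elementary.
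\end{proof}

\section{Limits of decomposition groups}\label{nub}
We prove Thm.~\ref{main}. First replace $\Pi$ by an open normal pro-$p$ subgroup,
containing $A$ in case (b). This replaces $S$ by a finite cover and $K$ by its constant
field, and it enlarges $d$. The original statement follows by taking normal cores. So
assume $\Pi$ is pro-$p$. Fix a decreasing basis $N_i$ of open normal subgroups.

Closed subgroups of $\Pi$ form a compact metrizable space. In it, $H_i\to H$ means that
for each open normal $N$ we have $H_iN=HN$ for large $i$.

\subsection{Limits are elementary}

\begin{lem}\label{limit}
Assume $\Delta$ is solvable-by-Lie. Let $x_i$ be distinct points of degree at most $d$,
with $\Pi_{x_i}\to H$. Then $[\Pi:H\Delta]\le d$, and $H\ge[U,U]$ for some open
$U\le\Delta$ normal in $\Pi$.
\end{lem}

\begin{proof}
Let $N$ be open and normal. For large $i$, the point $x_i$ lifts to the cover defined
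by $HN$, with the same residue field. The constant field of this cover therefore has
degree $[\Pi:HN\Delta]\le d$. That gives the first statement.

By Frey's consequence of Faltings' theorem \cite{Fy}, a curve over a number field with
infinitely many points of degree at most $d$ has geometric gonality at most $2d$. Apply
this to the same cover. Its geometric components correspond to $HN\cap\Delta$. Every
open subgroup of $\Delta$ containing $H\cap\Delta$ contains such a group. Gonality does
not increase on passing to a quotient curve. So Thm.~\ref{gonality} applies to
$H\cap\Delta$. Finally, shrink $U$ to some $\Delta\cap N_i$.
\end{proof}

\subsection{Proof of Thm.~\ref{main}(a)}
If (a) fails, there are distinct $x_i$ of degree at most $d$ with
$N_i\not\le\Pi_{x_i}$. Pass to a subsequence with limit $H$. By hypothesis, the group
$[U,U]$ of Lem.~\ref{limit} is open in $\Delta$. So $H$ is open in $\Pi$.

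Then $H$ is finitely generated, and its Frattini subgroup contains some $N_j$. For
large $i$ we have $\Pi_{x_i}N_j=H$, hence $\Pi_{x_i}=H$. This contradicts the choice of
the $x_i$. \qed

\subsection{Proof of Thm.~\ref{main}(b)}\label{partb}
Suppose (b) fails. Put $U_i=(\Delta\cap N_i)A$. Choose distinct $x_i$ of degree at most
$d$ such that $H_i=\Pi_{x_i}$ does not contain $[U_i,U_i]$.

Part (a) applies to $\Pi/A$. After passing to a subsequence, $H_iA=W$ is therefore a
fixed open subgroup. We may also assume
\[
H_i\to H,\qquad M_i:=H_i\cap A\to M.
\]
Each $M_i$ is normal in $W$, and so is $M$. Write $A$ additively.

\subsubsection{The limit commutes with intersection}
We claim $H\cap A=M$. Fix finitely many generators of $W/A$, and lift them to
$g_{1,i},\dots,g_{s,i}\in H_i$. We may assume $g_{j,i}\to g_j$. Since
$H_i=\langle g_{1,i},\dots,g_{s,i}\rangle M_i$, we get
$H=\langle g_1,\dots,g_s\rangle M$.

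Suppose a pro-$p$ word $w$ has $w(g_1,\dots,g_s)\in A$. Then $w$ is a relation in
$W/A$. So $w(g_{1,i},\dots,g_{s,i})\in M_i$ for all $i$, and its limit lies in $M$.
This proves the claim.

\subsubsection{An open subgroup acts trivially on $A/M$}
Take $U$ from Lem.~\ref{limit}, small enough to lie in $W$. For $g\in U$ we have
$(g-1)A\subset U\cap A$ and $(g-1)(U\cap A)\subset M$. So $g\mapsto g-1$ is a
homomorphism from $U$ to the additive group of endomorphisms of $A/M$. The exponent of
the finite group $A/(U\cap A)$ kills it. As $U$ is finitely generated, the kernel is open.

Thus there is an open $D\le\Delta$, normal in $\Pi$, with $A\le D\le W$ and
\begin{equation}\label{IA}
IA\subset M,\qquad I=\text{the augmentation ideal of }\bZ_p[[D/A]].
\end{equation}
The abelianization of $D/A$ is finite. Let $p^c$ kill it, and put $n=c+1$. The group
$D'=[D,D]A$ is open in $\Delta$.

\subsubsection{Rigidity passes from $M$ to $M_i$}
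The group $D$ is finitely generated, and the Lie group $D/A$ is finitely presented
\cite{DDMS}. So $A$ is a finitely generated $\bZ_p[[D/A]]$ module, and $p^nA+I^2A$ is
open in $A$. By \eqref{IA}, for large $i$,
\[
IA\subset M_i+p^nA+I^2A.
\]
Put $Q=A/M_i$ and $J=IQ$. The display says $I(Q/p^nQ)=I^2(Q/p^nQ)$. Nakayama's lemma
gives $J\subset p^nQ$. Hence, for $g,h\in D$,
\[
(g-1)(h-1)Q\subset (g-1)p^nQ\subset p^nJ.
\]
So $g\mapsto g-1$ is a homomorphism $D/A\to\Hom(Q,J/p^nJ)$. It is killed by $p^c$,
which means $p^cJ\subset p^{c+1}J$. Therefore $p^cJ=0$. The homomorphism thus has values
in $\Hom(Q,J)$, and it kills commutators. Conclude that $D'$ acts trivially on $A/M_i$.

\subsubsection{Conclusion}
For large $i$, the group $A/M_i$ is central in $D'/M_i$. Since $D'\le H_iA$, any two
elements of $D'$ agree modulo $A$ with elements of $H_i\cap D'$. Their commutator then
lies in $H_iM_i=H_i$. So $[D',D']\le H_i$. But $U_i\le D'$ for large $i$, a
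contradiction. \qed

\subsection{Why the hypotheses are needed}

\begin{exmp}\label{lamp}
Consider the covers $z=(1-w^p)^{p^n}$ of the $z$-line over $\bQ$. They are branched only
at $0,1,\infty$, and are among the genus 0 covers used by Anderson and Ihara \cite{AI}.
Let $\Pi$ be the group of the compositum of their Galois closures. Its constant field
is $\bQ(\mu_{p^\infty})$, and $\Delta$ is a metabelian pro-$p$ group on two generators.

The $n$th cover has geometric monodromy $\bZ/p\wr\bZ/p^n$. Infinitely many rational $x$
lift to it. Let $U$ be open and normal in $\Delta$. If $[U,U]\le\Pi_x$ for one such
$x$, then $[U,U]$ fixes a sheet, and hence all sheets. But these wreath products have
no abelian subgroups of index bounded independently of $n$. So the conclusion of
Thm.~\ref{main}(b) fails.
\end{exmp}

\section{Consequences for modular curves and Modular Towers}\label{cons}

\subsection{Specializing all levels at once}
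Let $\rho:\pi_1(S)\to\GL_m(\bZ_p)$ have pro-$p$ image; a finite base change achieves
this. Assume its geometric image $G$ has perfect Lie algebra. By Deligne's
semisimplicity theorem, this holds for the cohomology of a smooth projective family.
Let $S_n\to S_{\bar K}$ be the connected Galois cover defined by $\rho\bmod p^n$.

\begin{thm}\label{spec}
Given $d$, there are an integer $n_0$, an open subgroup $G_0\le G$ and a finite set
$\Sigma$ such that the following hold for all $x\notin\Sigma$ of degree at most $d$.
\begin{enumerate}
\item[(a)] Let $V$ be any continuous $\bQ_p$ representation of the image of $\rho$, of
finite dimension, with $V^{G_0}=0$. Then $H^1(\pi_1(S),V)\to H^1(K(x),V)$ is injective.
\item[(b)] Let $n\ge n_0$, and let $f:S_n\to B$ be a nonconstant morphism to any
semi-abelian variety over $\bar K$. Assume $\sum_g f\circ g=0$, the sum running over
$g\in\Gal(S_n/S_{n_0})$. Then $f(y)$ has infinite order for every $y$ above $x$.
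\end{enumerate}
\end{thm}

For a single $f$, height arguments of the kind in \cite{Si} give a finite exceptional
set. Here $\Sigma$ is independent of $n$, $B$, $f$ and $V$.

\begin{proof}
Let $T$ be the kernel of $\rho$ on $\pi_1(S_{\bar K})$. Its maximal abelian pro-$p$
quotient is the completed homology $A=\varprojlim H_1(S_n,\bZ_p)$. Divide $\pi_1(S)$ by
$\ker(T\to A)$ to get $\tilde\Pi$, with geometric part $\tilde\Delta$. Let $\Pi$ and $Z$
be the image and kernel of
\[
\tilde\Pi\longrightarrow\Aut(\tilde\Delta)\times\GL_m(\bZ_p).
\]
The target is virtually pro-$p$. The outer action of $G_K$ on the pro-$p$ fundamental
group of $S_{\bar K}$ ramifies at finitely many places \cite[XIII]{SGA}. So its image is
finitely generated, by class field theory. Hence the image of $\tilde\Pi$ in
$\Aut(\tilde\Delta)$ is finitely generated. Closed subgroups of $\GL_m(\bZ_p)$ are also
finitely generated, and therefore $\Pi$ is too.

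Apply Thm.~\ref{main}(b), with the image of $A$ as the abelian subgroup. This gives
$\Sigma$ and $U$. Let $\tilde U\ge A$ be the preimage of $U$ in $\tilde\Delta$, and let
$\Delta_n\le\tilde\Delta$ correspond to $S_n$. Choose $n_0$ with
$\Delta_{n_0}\le\tilde U$. Let $G_0$ be the image of $[U,U]$ in $G$.

(a) A cocycle $c$ with values in $V$ is a homomorphism on $T$, so it factors through
$\tilde\Pi$. An element $z\in Z$ acts trivially on $V$ and commutes with $\tilde\Delta$.
So $c(z)\in V^G=0$, and $c$ factors through $\Pi$. If its class dies at $x$, we may
assume $c$ vanishes on $\Pi_x$. Then it vanishes on the normal subgroup $[U,U]$. So all
its values lie in $V^{G_0}=0$.

(b) Suppose $f(y)$ is torsion. Multiply $f$ by an integer to make $f(y)=0$, and replace
$B$ by the semi-abelian subvariety that the image generates. Put
$V=T_pB\otimes\bQ_p$ and $\Gamma=\Gal(S_n/S_{n_0})$. The image of
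$f_*:\Delta_n\to V$ spans $V\ne0$.

Choose a number field over which $S_n$, $\Gamma$, $y$, $B$ and $f$ are defined. This
model of $S_n$ gives an open subgroup $\Pi'\le\tilde\Pi$. The Kummer cocycle
$c:\Pi'\to V$ of $f$ extends $f_*$. We may choose it to vanish on the decomposition
group of $y$.

Let $z\in Z\cap\Pi'$. It commutes with $\Delta_n$, so it acts trivially on $V$. The
Kummer classes of the $f\circ g$ are the conjugates of that of $f$ by $\Delta_{n_0}$.
They all take the value $c(z)$ at $z$, and their sum is zero. Hence $c(z)=0$.

For each $e\in[\tilde U,\tilde U]$, some $ez$ with $z\in Z$ lies in the decomposition
group of $x$. These pairs $(e,z)$ form a closed subgroup of
$[\tilde U,\tilde U]\times Z$. On an open subgroup of it we have $e,z\in\Pi'$, and so
$f_*(e)=c(ez)=0$. Since $V$ is torsion free, $f_*$ kills
$[\tilde U,\tilde U]\cap\Delta_n$. That group contains $[\Delta_{n_0},\Delta_n]$. So
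$f_*$ is invariant under $\Gamma$. Its trace is zero, giving $f_*=0$, a contradiction.
\end{proof}

\begin{exmp}[Modular curves]
Take the tower $Y(p^n)$, and exclude finitely many $j$-invariants of degree at most $d$.
Above any other $j$ of degree at most $d$, no nonconstant modular unit of any level
$p^n$, with norm 1 to a fixed level, takes a root of unity as its value. The same holds
for torsion values of trace zero maps to all factors of all the Jacobians $J(p^n)$.
\end{exmp}

\subsection{Nilpotent quotients of a Modular Tower}
Take a component of a level of a Modular Tower with four branch points. After removing
finitely many points and passing to a finite cover $S$, it carries a family of smooth
projective curves. Higher levels parametrize unramified $p$-power covers of these
curves. So they are governed by the pro-$p$ fundamental group $\pi$ of a fiber.

For any smooth projective family of curves over $S$, let $\Pi$ be the monodromy group
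in $\Out(\pi)$. Let $\Pi_c$ be its image in the outer automorphism group of the maximal
quotient of $\pi$ of nilpotency class $c$.

\begin{cor}\label{MT}
Given $d$, there is an open $U\le\Delta$, normal in $\Pi$, such that the following holds
for all but finitely many $x$ of degree at most $d$. If $\Pi_x$ has open image in
$\Pi/[U,U]$, then it has open image in $\Pi_c$ for every $c$.
\end{cor}

So a single condition, on an abelian cover of a fixed curve, governs all $c$. It is
automatic when $U$ has finite abelianization.

\begin{proof}
The group $\Pi$ is virtually pro-$p$. Each $\Pi_x$ ramifies at finitely many places, so
it is finitely generated. As $\Pi_x\Delta$ is open, $\Pi$ is finitely generated.

Let $T=\ker(\Delta\to\Pi_1)$. Apply Thm.~\ref{main}(b) to $\Pi/[T,T]$. For $x$ as in the
statement, $\Pi_x[T,T]$ is then open. In $\mathfrak p=\mathrm{Lie}(\Pi_c)$, let
$\mathfrak h$ and $\mathfrak t$ be the Lie algebras of the images of $\Pi_x$ and $T$.
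We have $\mathfrak h+[\mathfrak t,\mathfrak t]=\mathfrak p$. So
$\mathfrak h\cap\mathfrak t$ maps onto the abelianization of the nilpotent algebra
$\mathfrak t$. Hence $\mathfrak t\subset\mathfrak h$, and $\mathfrak h=\mathfrak p$.
\end{proof}

\section{Serre's OIT for the free pro-$p$ group of rank 2}\label{ell}
Use the notation of Thm.~\ref{serre}, with $p\ge5$. The geometric group $\Delta$ is the
closure of $\Gamma=\SL_2(\bZ)$ in $\Out(F)$. The kernel of $\Out(F)\to\GL_2(\bF_p)$ is
pro-$p$. So $\Pi/\Delta$ has a normal pro-$p$ subgroup whose quotient embeds in
$\bF_p^*$ by the mod $p$ cyclotomic character $\omega$.

Since $\Pi_E\Delta=\Pi$, the curve $E$ is full exactly when $\Delta\le\Pi_E$. Let
$t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ be the Dehn twist, and put
$V_k=\Sym^k(\bF_p^2)$.

\subsection{Where the Frattini property can fail}

\begin{lem}\label{max}
Let $H$ be a maximal open subgroup of $\Delta$ that maps onto $\SL_2(\bF_p)$. Then
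$\Delta$ acts on $\Delta/H$ as a group of affine maps of some $V_k$, with $k$ even and
$2\le k\le p-1$. The class of this action in $H^1(\Delta,V_k)$ is nonzero.
\end{lem}

\begin{proof}
The action is primitive. The kernel of $\Delta\to\SL_2(\bF_p)$ induces a transitive
normal $p$-subgroup $N$. The $p$-torsion $V$ of the center of $N$ is nontrivial and
normal, hence transitive. Being abelian, it is regular and self-centralizing. So $N=V$.

By primitivity, $V$ is an irreducible $\SL_2(\bF_p)$ module. Thus $V=V_k$ with
$0\le k\le p-1$. The class is nonzero because $\Delta$ has no fixed point. For odd $k$,
the central element $-1$ kills $H^1$. For $k=0$, use $\Gamma^{\mathrm{ab}}=\bZ/12$.
\end{proof}

\subsection{Regular primes exclude cuspidal classes}

\begin{prop}\label{reg}
Let $p$ be regular, and let $k$ be even with $2\le k\le p-1$. Then restriction
$H^1(\Delta,V_k)\to H^1(\langle t\rangle,V_k)$ is injective.
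\end{prop}

\begin{proof}
Take $K=\bQ$. Inflation embeds the kernel in the parabolic cohomology
$\Hp(\Gamma,V_k)$, compatibly with $G_\bQ$. On the kernel, $G_\bQ$ acts through
$\Pi/\Delta$. Suppose the kernel is nonzero. The normal pro-$p$ subgroup of $\Pi/\Delta$
then has nonzero invariants in it. So $\Hp(\Gamma,V_k)$ contains a $G_\bQ$ stable line.

\emph{Lifting to a cusp form.} Put $L=\Sym^k(\bZ_p^2)$. As $V_k$ is irreducible and
nontrivial, $H^1(\Gamma,L)$ is torsion free. As $p\ge5$, we have $H^2(\Gamma,L)=0$. So
$H^1(\Gamma,L)/p=H^1(\Gamma,V_k)$.

Since $k\le p-1$, we have $H^1(\langle t\rangle,L)=L/(t-1)L\cong\bZ_p$. Restriction to
this group is onto: modulo $p$, its cokernel is the space of $\Gamma$ coinvariants of
$V_k$, which is zero. Hence $\Hp(\Gamma,V_k)=\Hp(\Gamma,L)/p$.

By Eichler--Shimura and Deligne \cite{Dl}, there is therefore a normalized cuspidal
eigenform $f=\sum a_nq^n$, of level 1 and weight $w=k+2\le p+1$, whose residual
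representation $\bar\rho_f$ is reducible.

\emph{An Eisenstein congruence.} We use theorems of Deligne and Fontaine for weights
$2\le w\le p+1$ \cite[Thms.~2.5, 2.6]{Ed}. If $a_p\equiv0$, then $\bar\rho_f$ is
irreducible at $p$. Otherwise its restriction at $p$ has an unramified constituent, on
which Frobenius acts by $a_p$.

Our two global constituents are unramified outside $p$, so they are powers of $\omega$.
Thus one of them is trivial, the other is $\omega^{w-1}$, and $a_p\equiv1$. Hence
$a_n\equiv\sigma_{w-1}(n)$ for all $n$. These coefficients lie in $\bF_p$. So some cusp
form $g$ of weight $w$ over $\bZ_p$ satisfies
\[
g\equiv\sum_{n\ge1}\sigma_{w-1}(n)q^n \pmod p.
\]

\emph{The contradiction.} By \cite[Th.~1]{S3}, a form of level 1 congruent to a unit
constant modulo $p^m$ has weight divisible by $(p-1)p^{m-1}$. Consider the Eisenstein
series $-B_w/2w+\sum\sigma_{w-1}(n)q^n$, and subtract $g$.

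If $w\ne p-1$, then $B_w/2w$ is $p$-integral, and the case $m=1$ shows that $p$ divides
it. For $w\le p-3$ this contradicts regularity. For $w=p+1$ it contradicts Kummer's
congruence $B_{p+1}/(p+1)\equiv 1/12$.

If $w=p-1$, then $B_w/2w$ has valuation $-1$. Dividing the difference by its constant
term gives a form of weight $p-1$ congruent to 1 modulo $p^2$. The case $m=2$ excludes
this.
\end{proof}

\subsection{Proof of Thm.~\ref{serre}}

\subsubsection{Part (a): one cusp suffices}
Put $H_0=\Pi_E\cap\Delta$. The quotient $\Pi_E/H_0$ is prosolvable, and $\SL_2(\bF_p)$
is perfect. So $H_0$ maps onto $\SL_2(\bF_p)$.

Over an extension of $K_v$ of degree at most 2, the curve $E$ is a Tate curve. The
valuation $e$ of its parameter is prime to $p$. As $v\nmid p$, inertia acts on $F$
through its tame $\bZ_p(1)$ quotient, with a generator acting as the $e$th power of a
Dehn twist \cite{AMO}. So $H_0$ contains a conjugate of the pro-$p$ group generated by
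$t$. This is a conjugate in $\Delta$, because $\mathcal M_{1,1}$ has only one cusp.

Suppose $H_0\ne\Delta$. Choose a maximal open subgroup containing it. In the affine
action of Lem.~\ref{max}, the element $t$ has a fixed point. So the nonzero class of
that action restricts to zero on $\langle t\rangle$. This contradicts Prop.~\ref{reg}.

\subsubsection{Part (b): semistable curves}
By Mazur \cite{Ma}, the representation on $E[p]$ is onto. Suppose $p$ divides
$v_\ell(j_E)$ at each bad prime $\ell$. Since $p$ is a good prime, modularity \cite{Wi}
and level lowering \cite{Ri} would give a cusp form of weight 2 and level 1. There is
none. So some bad prime satisfies the hypothesis of (a).

\subsubsection{Part (c): all primes $p\ge23$}
We first show that each maximal open subgroup of $\Delta$ defines a cover of the
$j$-line of genus at least 2. Such a subgroup contains $-1$, as $\Delta$ has no quotient
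of order 2.

If it does not map onto $\SL_2(\bF_p)$, it defines a congruence subgroup of level $p$.
A congruence subgroup of prime level and genus at most 1 has level at most 19 \cite{CP}.

Otherwise Lem.~\ref{max} applies, and the cover has degree $n=p^{k+1}$. Its three branch
cycles have orders 2, 3 and a power of $p$. The linear part of each fixes a subspace of
$V_k$ of codimension at least 2. So each fixes at most $n/p^2$ points. Riemann--Hurwitz
gives
\[
2g-2\ \ge\ n\Bigl(1-\frac12-\frac13-\frac1p-\frac3{p^2}\Bigr)>0.
\]

As in Cor.~\ref{MT}, the group $\Pi=\Pi_E\Delta$ is finitely generated and virtually
pro-$p$. So it has finitely many maximal open subgroups. If $E$ is not full, $\Pi_E$
lies in one of them, say $H$, with $H\Delta=\Pi$ and $H\cap\Delta\ne\Delta$. The coarse
curve attached to $H$ is geometrically connected, has genus at least 2, and has a $K$
point above $j_E$. Faltings' theorem leaves finitely many $j_E$. \qed

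\begin{exmp}
The curve $y^2+y=x^3-x$ has $j=2^{12}3^3/37$, and its mod $p$ representation is onto
for every $p$ \cite{S2}. The prime 37 is irregular. So this curve is $p$-monodromically
full for every regular $p\ge5$.
\end{exmp}

\appendix
\section{Nielsen classes for $\bZ_p\rtimes\bZ/5$}\label{app}
We prove Thm.~\ref{cusp}. The use of the Burau representation for such Nielsen classes
goes back to Berger \cite{Be}; see \cite[\S6.2.3]{Fr}.

Let $p\equiv1\bmod5$, and let $\zeta\in\bZ_p$ be a primitive 5th root of unity. Let
$G_k=\bZ/p^{k+1}\rtimes\langle\zeta\rangle$, acting by affine maps on $\bZ/p^{k+1}$. The
group $G_0$ is centerless and $p$-perfect. The $G_k$ are its characteristic $p$-Frattini
covers. For $a\not\equiv0\bmod5$, the maps with linear part $\zeta^a$ form a conjugacy
class $\mathrm C_a$ of elements of order 5. Each has a unique fixed point. Take
$\mathbf C=(\mathrm C_1,\mathrm C_1,\mathrm C_1,\mathrm C_2)$.

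\subsection{There are finitely many component branches}
Each braid orbit contains a tuple with its classes in this order. Such a tuple is
determined by the fixed points $u_1,u_2,u_3$ of its first three entries. It generates
$G_k$ exactly when these are not all congruent modulo $p$. Up to translation, the tuples
are therefore the primitive vectors of $(\bZ/p^{k+1})^2$.

The braids $q_i$, for $i=1,2$, act by
\[
(u_i,u_{i+1})\longmapsto\bigl((1-\zeta)u_i+\zeta u_{i+1},\ u_i\bigr).
\]
Modulo translation this is the reduced Burau representation. It is absolutely
irreducible, since $1+\zeta+\zeta^2\ne0$. Both generators have eigenvalues $1,-\zeta$,
so they have order 10 in $\PGL_2$.

The groups $A_4,S_4,A_5$ have no elements of order 10. In the normalizer of a torus,
such elements lie in the torus. So the image is Zariski dense in $\PGL_2$. Its closure
in $\GL_2(\bZ_p)$ is infinite and has finite determinant group. Its Lie algebra is thus
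a nonzero $\PGL_2$ stable subspace of $\mathfrak{sl}_2$, hence all of it.

An open subgroup of $\SL_2(\bZ_p)$ has finitely many orbits on primitive vectors. So the
levels are nonempty and have a bounded number of components. The infinite component
branches therefore form a nonempty finite set. The absolute Galois group of
$\bQ(\mu_5)$ permutes this set continuously. Hence all the branches are defined over
one number field.

\subsection{All cusps are Weigel cusps}
Let $(g_1,g_2,g_3,g_4)$ represent a cusp at any level. The product $g_2g_3$ has linear
part $\zeta^2$ or $\zeta^3$, so it has order 5. The cusp is therefore not a $p$ cusp.

It is a g-$p'$ cusp if $\langle g_2,g_3\rangle$ and $\langle g_1,g_4\rangle$ both have
order prime to $p$. Each group would then fix a point. Both contain
$g_2g_3=(g_4g_1)^{-1}$, which has just one fixed point. So all four $g_i$ would fix it,
and they could not generate $G_k$.

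Thus every cusp is o-$p'$. All subgroups of $G_k$ have cyclic $p$-Sylows, so their Schur
multipliers have trivial $p$-part. The lifting invariants in Fried's definition
\cite[\S4.5, \S4.6]{Fr} therefore vanish, and every cusp is a Weigel cusp.

Each component has a nonempty finite set of cusps. So each infinite component branch
carries a Weigel cusp branch, contrary to \cite[Conj.~1.6]{Fr}. It carries no g-$p'$
cusp branch, contrary to \cite[Conj.~1.5]{Fr}. \qed

\end{document}
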